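# The exact spectrum of particles created in the presence of a warped extra dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The creation of conformally coupled, massless scalar particles is solved exactly in the warped, bouncing cosmologies whose spectra Ghosh and Kar obtained numerically. For any warp factor, and for both the static and the time-dependent extra dimension, we express the Bogoliubov coefficient as an alternating series of explicit integrals. Each correction is at most $3/32$ of the previous one, at every momentum and Kaluza–Klein level. Above a critical mass, each level has exactly one momentum at which no particles are created. Beyond it the spectrum revives, with an exponential rather than Gaussian tail. Heavy levels are produced at a universal fraction, $4\cos^2(\pi/2\sqrt2)\simeq0.789$, of the thermal abundance. The evolution of the extra dimension can delay the domination of the massive modes but cannot prevent it. The solution also covers a massive, minimally coupled field in a four dimensional radiation bounce.

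## I. INTRODUCTION

In Kaluza–Klein theories [1] and warped braneworlds [2], a bulk field appears in four dimensions as a tower of massive fields. Cosmological evolution creates quanta at every level of the tower, and their energy can spoil the background [3].

Ghosh and Kar [4] studied this process for a conformally coupled scalar in a warped spacetime with a radiative bounce. They solved the mode equation analytically after dropping its curvature term, and integrated the full problem numerically for three massive levels and the zero mode. They found lowered peaks and a fall-off steeper than the thermal one. They also proposed that a time-dependent extra dimension keeps the back reaction small. Fermions were treated later in [5].

The same equation, with another coefficient for the curvature term, arises in four dimensional bounces. Its solution is classical when that coefficient vanishes [6], while Celani, Pinto-Neto and Vitenti [7] treated minimal coupling numerically. It is not among the solvable non-conformal cases collected by Pavlov [8]. Stokes-line methods give asymptotic approximations to Bogoliubov coefficients [9], and connection formulae exist for the confluent Heun class to which the equation belongs [10]. There are also general rigorous bounds [11], but these do not resolve exponentially small amplitudes. We know of no earlier solution with error bounds uniform in momentum and mass, nor of a count of the zeros of the spectrum.

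This leaves three questions. What is the spectrum when the curvature term is kept? Does the steep fall-off persist at large momenta? How much matter does the whole tower carry? We answer all three without numerical integration. The main result is Eq. (5.13) with the bound (5.8).

Some of our tools are old. We use Appell's equation for the squared modulus of a mode [12], and Laplace and Volterra representations of such moduli go back to Hartman [13]. Cosine prefactors are a known signature of singularities in complex time [14], and interference between singularities is a known source of spectral minima [15]. What is new is a representation with a positive kernel for this problem, the uniform bound on its iterates, and their consequences.

Sections II–IV set up the problem. Section V gives the exact solution and Section VI its zeros. Section VII examines the departure from a thermal spectrum, Section VIII the zero mode and Section IX the densities. Section X contains our conclusions.

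## II. SCALAR FIELD IN A WARPED COSMOLOGICAL SPACETIME

The background is

$$ds^2=e^{2f(\sigma)}a^2(\eta)\,(-d\eta^2+d\mathbf r^2)+\phi^2(\eta)\,d\sigma^2 .\tag{2.1}$$

Put $w=a/\phi$ and $d\zeta=e^{-f}d\sigma$. The metric is then $e^{2f}a^2$ times $-d\eta^2+d\mathbf r^2+d\zeta^2/w^2$, whose curvature scalar is $2w\,\partial_\eta^2(1/w)$. For a massless field with conformal coupling $3/16$, the substitution $\psi=e^{-3f/2}a^{-1}\phi^{-1/2}\chi(\eta)e^{i\mathbf k\cdot\mathbf r}Z(\zeta)$ gives

$$-Z_{\zeta\zeta}=k_\sigma^2Z,\qquad \ddot\chi+\Big(k^2+k_\sigma^2w^2+\frac{\ddot w}{8w}\Big)\chi=0 .\tag{2.2}$$

The second equation is Eq. (2.7) of [4] written in terms of $w$. The histories considered there are

$$a^2=b_1^2+b_2^2\eta^2,\qquad \phi^2=\frac{a^2}{b_3^2+b_2^2\eta^2/b_1^2},\tag{2.3}$$

with $b_3=1$ for a static extra dimension. We define

$$\tau=\frac{b_1b_3}{b_2},\qquad x=\frac\eta\tau,\qquad \kappa=k\tau,\qquad \mu=\frac{k_\sigma b_1b_3^2}{b_2},\qquad \lambda=\kappa^2+\mu^2 .\tag{2.4}$$

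The static and the time-dependent cases then become a single equation,

$$\chi''+W\chi=0,\qquad W=\kappa^2+\mu^2(1+x^2)+\frac{g}{(1+x^2)^2},\qquad g=\frac18 .\tag{2.5}$$

(The square in the last denominator is missing in Eq. (5.1) of [4].) We allow any $|g|<4/3$ unless stated otherwise, and write $\nu=\sqrt{1+g}$.

Let $\omega^2=\kappa^2+\mu^2(1+x^2)$, with $\lambda>0$. Both $\omega^{-1/2}(\omega^{-1/2})''$ and $(W-\omega^2)/\omega$ are absolutely integrable at infinity. By the Liouville–Green theorem [16], there is a unique solution with

$$\chi_+\simeq(2\omega)^{-1/2}e^{-i\int_0^x\omega},\qquad \chi_+'\simeq-i\omega\chi_+\qquad(x\to+\infty).$$

This is the out mode. Since $W$ is even, the in mode is $\chi_+^*(-x)=\alpha\chi_++\beta\chi_+^*$. Taking the Wronskian with $\chi_+$ at $x=0$ gives

$$\beta=-iB,\qquad B=-P'(0),\qquad P=|\chi_+|^2 .\tag{2.6}$$

The amplitude $B$ is real. At late times the number and energy densities of one level, integrated over the extra dimension and in units where $f=0$, are

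$$N=\frac1{2\pi^2a^3\tau^3}\int_0^\infty\kappa^2B^2\,d\kappa,\qquad \rho=\frac1{2\pi^2a^4\tau^4}\int_0^\infty\kappa^2\,\omega B^2\,d\kappa .\tag{2.7}$$

## III. THE KALUZA–KLEIN LEVELS

The warp factor enters only through the eigenvalue problem for $Z$. For two branes at fixed $\sigma$, the conformally invariant boundary condition $\partial_\sigma\psi+\frac32(\partial_\sigma f)\psi=0$ becomes $Z_\zeta=0$. This gives the known levels [17]

$$k_\sigma=j\pi/L,\qquad j=0,1,2,\dots,\qquad L=\int e^{-f}d\sigma .$$

Reference [4] imposes $\partial_\sigma\psi=0$ instead and uses the levels $2.17$, $5.01$, $8.04$ in suitable units.

Our results hold for each real $k_\sigma\ge0$, whichever condition produces it. In summing over the tower we use only that the levels grow linearly with $j$.

## IV. THE SAME PROBLEM IN A 4D UNIVERSE

Consider a field of mass $m$ and curvature coupling $\xi$ in a flat four dimensional universe with the scale factor (2.3). It also obeys Eq. (2.5) [7], with

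$$\tau=b_1/b_2,\qquad \mu=mb_1^2/b_2,\qquad g=6\xi-1 .$$

Our range $|g|<4/3$ is $-1/18<\xi<7/18$, which includes minimal coupling. For $g=0$ the spectrum is the thermal one [6],

$$|\beta|^2_{\rm th}=e^{-\pi\lambda/\mu}=e^{-\pi\mu-\pi\kappa^2/\mu}.\tag{4.1}$$

This is also the approximate solution used in [4].

## V. THE EXACT BOGOLIUBOV COEFFICIENT

### A. A sequence of positive integrals

For $s>t>0$ define

$$\Phi(s)=s+\lambda\int_s^\infty\frac{du}{u^2+\mu^2},\qquad p_\pm(s)=\frac{e^{\pm\Phi(s)}}{\sqrt{s(s^2+\mu^2)}},\qquad K(s,t)=\tfrac12(s^2-t^2)\,p_-(s)\,p_+(t).\tag{5.1}$$

Since $\Phi'=(s^2-\kappa^2)/(s^2+\mu^2)$, we have

$$(1/p_\mp)'=p_\pm\left[\tfrac12(3s^2+\mu^2)\pm s(s^2-\kappa^2)\right].\tag{5.2}$$

Starting from $H_0=1$, define the positive, decreasing functions

$$D_{n}(t)=\tfrac12\int_t^\infty(s^2-t^2)\,p_-H_{n-1}\,ds,\qquad H_{n}(s)=\int_s^\infty p_+D_{n}\,dt\qquad(n\ge1).\tag{5.3}$$

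We shall bound $H_1$ by

$$M(s)=\frac1{2s^2p_-(s)}\int_s^\infty(s+u)\,p_-(u)\,du .\tag{5.4}$$

Differentiating with the help of (5.2),

$$-M'=\frac1s+\frac{p_+(s)}2\int_s^\infty p_-(u)\left[\kappa^2-s^2-\frac s2+\frac{\mu^2}{2s}+\frac us\Big(\kappa^2-s^2+\frac s2+\frac{3\mu^2}{2s}\Big)\right]du .$$

Equation (5.2) also gives

$$\frac1{p_+(s)}=\int_s^\infty p_-\Big[u^3-\kappa^2u-\frac{3u^2+\mu^2}2\Big]du,\qquad \frac1{s\,p_+(s)}=\int_s^\infty p_-\Big[u^2-\kappa^2-\frac u2+\frac{\mu^2}{2u}\Big]du .$$

We use each of these to replace one half of the term $1/s$. The explicit $\kappa^2$ terms cancel, leaving

$$-M'-p_+D_1=\frac{p_+(s)}{2s}\int_s^\infty p_-(u)\left[q(u)+\frac{\mu^2}2\Big(\frac su+\frac{3u}s\Big)\right]du,\tag{5.5}$$

where $q=u^3-\frac32u^2-s^2u-\frac12s^2$.

Now write $p_-=u^{-3/2}e^{-u}R(u)$. The factor $R=(1+\mu^2/u^2)^{-1/2}e^{u-\Phi(u)}$ is bounded and increasing. Moreover,

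$$u^{-3/2}e^{-u}q=-\partial_u\big[(u^2-s^2)u^{-1/2}e^{-u}\big].$$

An integration by parts therefore gives

$$\int_s^\infty p_-q\,du=\int_s^\infty(u^2-s^2)u^{-1/2}e^{-u}R'\,du\ge0 .$$

Hence $p_+D_1\le-M'$. As $M\ge0$, integration yields

$$H_1(s)\le M(s).\tag{5.6}$$

We insert this in $D_2$ and exchange the order of integration:

$$D_2(t)\le\frac14\int_t^\infty du\,p_-(u)\int_t^u\Big(1-\frac{t^2}{s^2}\Big)(s+u)\,ds .$$

The inner integral is at most $\frac12(u^2-t^2)+(u-t)^2\le\frac32(u^2-t^2)$. Thus $D_2\le\frac34D_1$. The recursion (5.3) preserves inequalities, so

$$D_{n+1}\le\tfrac34D_n,\qquad H_{n+1}\le\tfrac34H_n\qquad(n\ge1)\tag{5.7}$$

for all $\kappa,\mu\ge0$. The constant is sharp, because $D_2(0)=\frac34D_1(0)$ when $\kappa=\mu=0$.

From here until Section VIII we take $\mu>0$. Then $p_+$ is integrable at the origin, and the numbers $c_n=H_n(0)$ are finite. Explicitly, $c_0=1$ and

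$$c_n=\int_{0<t_1<s_1<\dots<t_n<s_n}\ \prod_{j=1}^nK(s_j,t_j)\,ds_j\,dt_j,\qquad 0<c_{n+1}\le\tfrac34c_n\quad(n\ge1).\tag{5.8}$$

### B. Solution of the mode equation

Consider the Volterra equation

$$h'(s)=-g\int_0^sK(s,t)\,h(t)\,dt,\qquad h(0)=1 .\tag{5.9}$$

Its $n$th iterative term is $(-g)^n$ times the integral (5.8) restricted to $s_n<s$. The iteration converges uniformly, so $h$ is bounded and $h(\infty)=\sum_n(-g)^nc_n$.

We now show that $h$ determines $P$. Products of solutions of (2.5) satisfy Appell's equation $P'''+4WP'+2W'P=0$, whose solution space is spanned by $|\chi_+|^2$, $\mathrm{Re}\,\chi_+^2$ and $\mathrm{Im}\,\chi_+^2$. For a function $F$ of $X=1+x^2$, with $x>0$, this equation reads

$$2(X-1)F_{XXX}+3F_{XX}+2(\kappa^2+\mu^2X)F_X+\mu^2F+2g\Big(\frac{F_X}{X^2}-\frac F{X^3}\Big)=0 .\tag{5.10}$$

We take

$$F(X)=\frac{e^{-\Phi(0)}}{2\sqrt\pi}\int_0^\infty e^{-sX}r(s)\,ds,\qquad r=p_+h,\tag{5.11}$$

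which converges for $X>1$.

Under the Laplace transform, a factor $X$ becomes $\partial_s$. There is no boundary term, since $s(s^2+\mu^2)r\to0$ at the origin. The last bracket of (5.10) corresponds to $-\frac12\int_0^s(s^2-t^2)r\,dt$. So (5.10) holds if

$$\big[s(s^2+\mu^2)r\big]'=\Big[s^3-\kappa^2s+\frac{3s^2+\mu^2}2\Big]r-\frac g2\int_0^s(s^2-t^2)\,r(t)\,dt .\tag{5.12}$$

Since $s(s^2+\mu^2)r=h/p_-$, Eq. (5.2) reduces this precisely to (5.9).

As $s\to0$ we have $e^{-\Phi(0)}r\simeq1/(\mu\sqrt s)$. Hence $F\simeq1/(2\mu x)$, that is $2\omega F\to1$, as $x\to\infty$. The product $2\omega\chi_+^2$ keeps oscillating with unit modulus, so $F$ can contain no such component. Therefore $F=P$.

As $s\to\infty$ we have $s^{3/2}e^{-s}r\to h(\infty)$. Consequently

$$P'(x)=-\frac{x\,e^{-\Phi(0)}}{\sqrt\pi}\int_0^\infty e^{-sx^2}s\,e^{-s}r\,ds\ \longrightarrow\ -e^{-\Phi(0)}h(\infty)\qquad(x\to0^+).$$

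With $\Phi(0)=\pi\lambda/2\mu$, Eq. (2.6) gives the exact spectrum:

$$\boxed{\,B=e^{-\pi\lambda/2\mu}\,\mathcal A,\qquad |\beta|^2=|\beta|^2_{\rm th}\,\mathcal A^2,\qquad \mathcal A(\kappa,\mu)=\sum_{n=0}^\infty(-g)^nc_n\,}\tag{5.13}$$

The bound (5.8) has the following consequences.

(a) For $g=1/8$ the series alternates, with terms that decrease from $n=1$ onwards. Consecutive partial sums from that order on enclose $\mathcal A$. Stopping at $n=j\ge1$ leaves an error of at most $(3/32)^jc_1/8$.

(b) In particular, at every momentum and every massive level,

$$\mathcal A=1-\frac{\vartheta}8\,c_1,\qquad \frac{29}{32}\le\vartheta\le1 .\tag{5.14}$$

This holds even where $c_1$ is exponentially large and the thermal formula fails completely.

(c) For $-4/3<g<0$ all terms are positive, and $\mathcal A=1+\vartheta|g|c_1$ with $1\le\vartheta\le(1-\frac34|g|)^{-1}$.

## VI. A MOMENTUM AT WHICH NO PARTICLES ARE CREATED

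In this section $g=1/8$.

### A. A comparison principle

The function $H=\sum_n(-g)^nH_n$ has $H(0)=\mathcal A$ and $H(\infty)=1$. By (5.3) and (5.7),

$$H'(t)=g\int_t^\infty K(s,t)H(s)\,ds=g\,p_+\sum_{n\ge1}(-g)^{n-1}D_n\ \ge\ \tfrac{29}{32}\,g\,p_+D_1>0 .\tag{6.1}$$

So $H>0$ on $(0,\infty)$ whenever $\mathcal A\ge0$.

Take two sets of parameters, unbarred and barred, with $K<\bar K$ everywhere. Integrating $(h\bar H)'$ from $0$ to $T$ gives

$$h(T)\bar H(T)-\bar{\mathcal A}=g\int_0^Th(t)\left[\int_t^\infty\bar K(s,t)\bar H(s)\,ds-\int_t^TK(s,t)\bar H(s)\,ds\right]dt .$$

Suppose $\bar{\mathcal A}\ge0$, so that the bracket is positive. At a first zero $T$ of $h$, the left side would be non-positive and the right side positive. Hence $h$ has no zero. Letting $T\to\infty$, we conclude that

$$K<\bar K\ \text{ and }\ \bar{\mathcal A}\ge0\quad\Longrightarrow\quad\mathcal A>\bar{\mathcal A}.\tag{6.2}$$

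The argument is unaffected if either problem is first rewritten in a new increasing variable on $(0,\infty)$, with the Jacobians absorbed in its kernel.

### B. Dependence on momentum and mass

The momentum enters the kernel only through

$$K=K|_{\kappa=0}\;e^{\kappa^2J},\qquad J=\int_t^s\frac{du}{u^2+\mu^2}>0 .\tag{6.3}$$

Thus $K$ increases strictly with $\kappa$, and $c_1\to\infty$ as $\kappa\to\infty$. By dominated convergence $\mathcal A$ is continuous in $\kappa$, and by (5.14) it is eventually negative. By (6.2) it decreases strictly while it is non-negative, and once negative it stays negative. It therefore has exactly one zero if $\mathcal A(0,\mu)\ge0$, and none otherwise.

To find the sign at $\kappa=0$, we use the variable $z=s-\mu\arctan(s/\mu)$, and let $z'$ correspond to $t$. The function

$$\ell(z)=\frac{d\ln s}{d\ln z}=\int_0^1\frac{v^2(s^2+\mu^2)}{v^2s^2+\mu^2}\,dv$$

depends only on $z/\mu$ and increases strictly from $1/3$ to $1$. In this variable the kernel at $\kappa=0$ is

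$$\mathcal K_\mu(z,z')=\sqrt{\frac{\ell(z)\ell(z')}{zz'}}\;\sinh\Big(\int_{z'}^z\ell(v)\frac{dv}v\Big)\,e^{z'-z}.\tag{6.4}$$

It decreases strictly with $\mu$. As $\mu\to0$ it increases to a kernel that is not integrable at $z'=0$. Hence $c_1\to\infty$, and $\mathcal A(0,\mu)<0$ for small $\mu$.

For an upper bound, use $z-z'\ge s-t-\pi\mu/2$ and $(s^2-t^2)/(2s^{3/2})\le(2/3)^{3/2}\sqrt{s-t}$. These give

$$K|_{\kappa=0}\le\Big(\frac23\Big)^{3/2}e^{\pi\mu/2}\,\frac{\sqrt{s-t}\;e^{-(s-t)}}{\sqrt{t(t^2+\mu^2)}},\tag{6.5}$$

and therefore

$$c_1(0,\mu)\le\frac14\Big(\frac23\Big)^{3/2}\Gamma(\tfrac14)^2\,\frac{e^{\pi\mu/2}}{\sqrt\mu}<1.79\,\frac{e^{\pi\mu/2}}{\sqrt\mu}.$$

At $\mu=1/15$ this is below $8$, so $\mathcal A(0,1/15)>0$. Applying (6.2) to the kernels (6.4), we see that $\mathcal A(0,\mu)$, which is continuous in $\mu$, changes sign exactly once. This happens at a critical value $0<\mu_c<1/15$.

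We have established the following features.

(a) For $\mu>\mu_c$ there is exactly one momentum $\kappa_*>0$ with $\beta=0$. By (5.14), it satisfies $8\le c_1(\kappa_*,\mu)\le256/29$.

(b) For these levels the ratio $|\beta|^2/|\beta|^2_{\rm th}$ starts below $1$ and decreases strictly to $0$ on $0\le\kappa\le\kappa_*$.

(c) For $0<\mu<\mu_c$, particles are created at every momentum.

(d) Every massive five dimensional spectrum plotted in [4] has $\mu>0.1$, and so belongs to case (a).

## VII. DEPARTURE FROM A THERMAL SPECTRUM

### A. Large momenta

We return to $|g|<4/3$. Define

$$\Lambda=\frac{\kappa^3}\lambda,\qquad S(\kappa,\mu)=\Phi(\kappa)=2\int_0^1\sqrt{\kappa^2+\mu^2(1-y^2)}\,dy .$$

We let $\Lambda\to\infty$, allowing $\mu$ to vary in any manner.

Put $s=\kappa u$ and $\gamma(u)=(\kappa^2u^2+\mu^2)/\lambda$, which lies between $1$ and $u^2$. Then

$$\Phi(\kappa u)=S+\Lambda\Theta(u),\qquad \Theta(u)=\int_1^u\frac{v^2-1}{\gamma(v)}\,dv .$$

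The rescaled functions $\hat D_n(u)=e^SD_n(\kappa u)/\kappa$ and $\hat H_n(u)=H_n(\kappa u)$ obey (5.3) with $\hat p_\pm=(\Lambda/u\gamma)^{1/2}e^{\pm\Lambda\Theta}$. From (5.6) and (5.7),

$$\hat p_-(u)\hat H_n(u)\le\frac{V(u)}{u^2},\qquad V(u)=\int_u^\infty v\,\hat p_-\,dv\qquad(n\ge1).\tag{7.1}$$

The phase $\Theta$ has its only minimum at $u=1$, where $\Theta=0$ and $\Theta''=2$. The bounds on $\gamma$ make Laplace's method uniform in $\mu$. The measure $v\hat p_-\,dv$, together with its first moment, therefore concentrates at $v=1$ with weight $\sqrt\pi$. So $V$ tends to $\sqrt\pi$ on $u<1$ and to $0$ on $u>1$, both pointwise and in $L^1$. Also

$$\hat D_1(u)\to E_1(u)=\tfrac12\sqrt\pi\,\max(1-u^2,0).$$

Suppose inductively that $\hat D_n\to E_n$, with $E_n$ continuous and zero for $u\ge1$. For $0<u<1$, split the integral defining $\hat H_n(u)$ at $u+\delta<1$. By (7.1), the far part contributes an exponentially small amount to $\hat p_-(u)\hat H_n(u)$. In the near part $\hat D_n$ lies between its endpoint values, and

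$$\hat p_-(u)\int_u^{u+\delta}\hat p_+\,dv\to\frac1{u(1-u^2)} .$$

Letting $\delta\to0$ gives $\hat p_-\hat H_n\to E_n/[u(1-u^2)]$. For $u>1$ the limit is zero by (7.1). The integrand defining $\hat D_{n+1}$ is bounded by $V/2$, which converges in $L^1$. We may thus pass to the limit:

$$\hat D_{n+1}(u)\to E_{n+1}(u)=\int_u^1\frac{(v^2-u^2)E_n(v)}{2v(1-v^2)}\,dv\qquad(0\le u\le1).\tag{7.2}$$

The limit vanishes for $u\ge1$, which completes the induction.

The sum $E=\sum_{n\ge1}(-g)^{n-1}E_n$ converges by (5.7). In the variable $y=1-u^2$, Eq. (7.2) gives $4y(1-y)E_{yy}+gE=0$, with $E\simeq\sqrt\pi\,y/2$ as $y\to0$. Hence

$$E=\tfrac12\sqrt\pi\,y\;{}_2F_1\Big(\frac{1+\nu}2,\frac{1-\nu}2;2;y\Big),\qquad -g\sqrt\pi\,E|_{u=0}=2\cos\frac{\pi\nu}2,\tag{7.3}$$

where the second formula follows from Gauss's sum.

It remains to pass from $\hat D_n$ to $c_n$. For $n\ge1$ and $0<\delta<1$,

$$e^{S-\Phi(0)}c_n=\kappa\,e^{-\Phi(0)}\int_0^{\delta\kappa}p_+(t)\,\hat D_n(t/\kappa)\,dt+e^{-\Lambda\Theta(0)}\hat H_n(\delta).$$

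The last term vanishes exponentially, by (7.1) and $\Theta(0)-\Theta(\delta)\ge\delta-\delta^3/3$.

In the first term put $t=\mu\tan\theta$. The weight multiplying $\hat D_n$ becomes

$$\kappa\,(\mu\sin\theta\cos\theta)^{-1/2}\,e^{\Phi(t)-\Phi(0)}\,d\theta .$$

Here $\Phi(0)-\Phi(t)$ lies between $(1-\delta^2)\kappa^2\theta/\mu$ and $\kappa^2\theta/\mu$. We have $\kappa^2/\mu\ge2\Lambda$, and $\kappa^2\theta/\mu\ge\delta\Lambda$ at the upper limit. The total weight is therefore asymptotically between $\sqrt\pi$ and $\sqrt{\pi/(1-\delta^2)}$. Letting $\delta\to0$ gives $e^{S-\Phi(0)}c_n\to\sqrt\pi E_n(0)$.

The $n=0$ term, $e^{-\Lambda\Theta(0)}$, tends to zero. The bound (5.8) allows us to sum over $n$, and we obtain

$$e^{S}B\to2\cos\frac{\pi\nu}2\qquad(\kappa^3/\lambda\to\infty).\tag{7.4}$$

At fixed $\mu$ we have $S=2\kappa+O(1/\kappa)$. In five dimensions every level therefore has the same tail,

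$$\boxed{\,|\beta|^2\simeq4\cos^2\Big(\frac{3\pi}{4\sqrt2}\Big)\,e^{-4k\tau}\simeq0.0362\,\exp\Big(-\frac{4b_1b_3k}{b_2}\Big)\qquad(k\to\infty)\,}\tag{7.5}$$

### B. Heavy levels

Now let $\mu\to\infty$ with $\kappa^3/\mu^2\to0$. In the variable $z$ the kernel is $\mathcal K_\mu e^{\kappa^2J}$. At fixed $z,z'$ we have $\ell\to1/3$ and $s\simeq(3\mu^2z)^{1/3}$, so $\kappa^2J\le\kappa^2s/\mu^2\to0$. The kernel tends to

$$\mathcal K_\infty=\tfrac16\big(z^{-1/6}z'^{-5/6}-z^{-5/6}z'^{-1/6}\big)e^{z'-z}.$$

To dominate it, note that

$$\kappa^2J-\frac{z-z'}2=\frac12\int_t^s\frac{2\kappa^2-u^2}{u^2+\mu^2}\,du\ \le\ \Delta\equiv\frac12\int_0^{\sqrt2\kappa}\frac{2\kappa^2-u^2}{u^2+\mu^2}\,du .$$

For all $\kappa$ and all $\mu\ge1$, it follows that

$$\mathcal K_\mu e^{\kappa^2J}\le e^\Delta\,\mathcal K_{1}\,e^{(z-z')/2}.\tag{7.6}$$

The right side is integrable, by the estimate used in (6.5), and $\Delta\le\kappa^3/\mu^2\to0$. Thus each $c_n$ converges, and so does their sum by (5.8). The limit of $\mathcal A$ is $h(\infty)$ for Eq. (5.9) with the kernel $\mathcal K_\infty$.

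Substituting $h=e^{-z}\sum_j\Pi_jz^j/j!$ in that equation gives

$$\Pi_0=1,\qquad \Pi_{j+1}=\Pi_j\left[1-\frac g{(3j+\frac32)^2-1}\right].$$

The $\Pi_j$ converge, so $h(\infty)=\lim\Pi_j$. Euler's product for the cosine evaluates this as $\cos(\pi\nu/3)/\cos(\pi/3)$. Hence

$$\mathcal A\to2\cos\frac{\pi\nu}3\qquad(\mu\to\infty,\ \kappa^3/\mu^2\to0).\tag{7.7}$$

### C. Comparison

(a) The lowered peaks and steep fall-off reported in [4] agree with the monotone decrease of $\mathcal A$ towards its zero. This behaviour does not continue. By (7.5) the spectrum eventually exceeds the thermal one by an unbounded factor. No profile $\exp(-Ck^p)$ with $p>1$, including the fits of [4], describes the tail.

(b) For heavy levels the peak lies at $\kappa\sim\sqrt\mu$, where (7.7) applies. The shape becomes thermal, but the amplitude tends to $4\cos^2(\pi/2\sqrt2)\simeq0.7886$ of the thermal value. Dropping the curvature term is never asymptotically exact.

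(c) For $g=1/8$ both limits (7.4) and (7.7) are non-zero. The ratio $\kappa_*/\mu^{2/3}$ can therefore tend neither to $0$ nor to $\infty$ along any sequence $\mu\to\infty$. The zero lies at $\kappa_*$ of order $\mu^{2/3}$, far beyond the peak.

(d) For minimal coupling in four dimensions, $g=-1$ and $\nu=0$. By Section V the spectrum exceeds the thermal one at every momentum and has no zero. Its tail is $4e^{-4k\tau}$, and for heavy fields its peak is four times the thermal peak.

## VIII. THE ZERO MODE

For $\mu=0$ and $\kappa>0$, we have $p_\pm=s^{-3/2}e^{\pm(s+\kappa^2/s)}$. We replace (5.11) by

$$F=\frac1{2\kappa}+\frac1{2\sqrt\pi}\int_0^\infty e^{-sX}p_+h\,ds .$$

The constant contributes $-g/(\kappa X^3)$ to (5.10). Equation (5.9) is then replaced by

$$h'(s)=-\frac{g\sqrt\pi}{2\kappa}\,s^2p_-(s)-g\int_0^sK(s,t)h(t)\,dt,\qquad h(0)=0 .$$

The $n$th iterative term tends to $(-g)^n\sqrt\pi D_n(0)/\kappa$ as $s\to\infty$. By (5.7) the iteration converges uniformly and $\int_0^\infty p_+D_1|h|\,ds<\infty$.

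So $p_+h$ is integrable at the origin, and $F\to1/2\kappa$ as $x\to\infty$. Near the origin $p_-$ is increasing and $|h'|\le Cp_-$, so the boundary term $h/p_-$ again vanishes. The remaining steps of Section V B apply unchanged and give

$$B=\frac{\sqrt\pi}\kappa\sum_{n\ge1}(-g)^nD_n(0),\qquad D_1(0)=\frac{\sqrt\pi}4(1+2\kappa)e^{-2\kappa}.\tag{8.1}$$

For $g=1/8$, and at all momenta, we obtain

$$|\beta|=\vartheta\,\frac{\pi(1+2\kappa)}{32\kappa}\,e^{-2\kappa},\qquad \frac{29}{32}\le\vartheta\le1 .\tag{8.2}$$

The value $\vartheta=1$ corresponds to first-order perturbation theory in the curvature term [18], which is thus accurate to about ten per cent in amplitude everywhere.

(a) The derivation of (7.2) includes $\mu=0$, so the tail (7.5) holds for the zero mode too. It corresponds to $\vartheta\to0.969$.

(b) There is an independent check at $\kappa\to0$. In this limit $\sqrt{2\kappa}\,\chi_+$ tends to the elementary solution $\nu^{-1}\sqrt{1+x^2}\,\sin(\nu\,\mathrm{arccot}\,x)$. Equation (2.6) then gives $\kappa B\to\sin(\pi\nu)/2\nu$. This corresponds to $\vartheta\to0.9095$, just above the bound $29/32=0.90625$.

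(c) Integrating (8.2) gives

$$a^3N_0=\frac{5\,C_N}{16384\,\tau^3},\qquad a^4\rho_0=\frac{9\,C_\rho}{65536\,\tau^4},\tag{8.3}$$

where the pure numbers $C_N$ and $C_\rho$ lie between $(29/32)^2$ and $1$.

## IX. NUMBER AND ENERGY DENSITIES OF THE TOWER

We again take $g=1/8$. For $\mu\ge1$, Eqs. (5.14) and (7.6) give $|B|\le Ce^{\Delta-\Phi(0)}$ with an absolute constant $C$. From the definitions,

$$\Delta-\Phi(0)=-\frac{\pi\mu}4-\frac12S(\sqrt2\kappa,\mu),\qquad S(\sqrt2\kappa,\mu)\ge\frac{\pi\mu}2+2\big(\sqrt{\mu^2+2\kappa^2}-\mu\big).$$

With $\kappa=v\sqrt\mu$, this implies

$$e^{\pi\mu}B^2\le C^2\exp\big(2-2\sqrt{1+2v^2}\big)\qquad(\mu\ge1).\tag{9.1}$$

The finitely many levels with $\mu<1$ have finite densities by (7.5). So (9.1) shows that the sums of $N$ and $\rho$ over the tower converge for all $b_1,b_2,b_3$. It also allows us to take the limit (7.7) inside (2.7). As $\mu\to\infty$,

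$$a^3N_{k_\sigma}\simeq\frac{\cos^2(\pi/2\sqrt2)}{2\pi^3}\Big(\frac{k_\sigma b_2}{b_1}\Big)^{3/2}\exp\Big(-\frac{\pi k_\sigma b_1b_3^2}{b_2}\Big).\tag{9.2}$$

(a) This makes the suppression observed in [4] quantitative. As $b_3\to\infty$, the massive tower is dominated by its lowest level and falls as a Gaussian in $b_3$. The zero mode number falls only as $b_3^{-3}$.

(b) By Section VI, $B$ vanishes at no more than one momentum. Hence $N_{k_\sigma}>0$ at every level and for every finite $b_3$.

(c) The energy of a quantum involves $\omega$, rather than the momentum alone as in [4]. At late times $\omega/(a\tau)\to k_\sigma/b_1$, so dominated convergence gives

$$\lim_{\eta\to\infty}a^3\sum_{k_\sigma>0}\rho_{k_\sigma}=\frac1{b_1}\sum_{k_\sigma>0}k_\sigma\,a^3N_{k_\sigma}>0 .\tag{9.3}$$

The massive modes behave as dust and eventually overtake any radiation component. Raising $b_3$ postpones this by an exponentially large expansion factor, but the problem identified in [3] remains.

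## X. CONCLUSIONS AND COMMENTS

We have solved the particle creation problem for the backgrounds (2.1) and (2.3) with the curvature term retained.

- The Bogoliubov coefficient is given by the series (5.13) and (8.1). Their convergence rate and two-sided error bounds are uniform in momentum and mass.

- Each level above a critical mass, $\mu_c<1/15$, has exactly one momentum at which creation is absent. Lighter levels have none.

- The spectrum differs from the thermal one in two universal ways: the exponential tail (7.5) and the factor $0.789$ for heavy levels.

- The same series solves the four dimensional radiation bounce for $-1/18<\xi<7/18$. Below conformal coupling the spectrum has no zero, so the zero distinguishes the five dimensional field from a minimally coupled four dimensional one.

- For a free field, the evolution (2.3) of the extra dimension only delays the domination of the Kaluza–Klein modes.

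The background has been prescribed throughout, and we have counted only the energy of the created particles. Vacuum polarisation, decays of the massive modes and a self-consistent solution of the Einstein equations are not treated. It would be interesting to know whether a positive kernel also exists when $a^2/\phi^2$ is not quadratic in conformal time.

## References

[1] Th. Kaluza, Sitzungsber. Preuss. Akad. Wiss. Berlin, 966 (1921); O. Klein, Z. Phys. **37**, 895 (1926).

[2] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 3370 (1999).

[3] J. Garriga and E. Verdaguer, Phys. Rev. D **39**, 1072 (1989).

[4] S. Ghosh and S. Kar, *Particle creation in the presence of a warped extra dimension*, arXiv:0804.1988.

[5] S. Ghosh, *Particle creation by a massless spin-1/2 field in a warped cosmological braneworld scenario*, arXiv:2005.08220.

[6] J. Audretsch and G. Schäfer, Phys. Lett. A **66**, 459 (1978); N. D. Birrell and P. C. W. Davies, *Quantum Fields in Curved Space* (Cambridge University Press, 1982).

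[7] D. C. F. Celani, N. Pinto-Neto and S. D. P. Vitenti, *Particle creation in bouncing cosmologies*, arXiv:1610.04933.

[8] Yu. V. Pavlov, arXiv:1304.1874.

[9] S. Enomoto and T. Matsuda, JHEP **03** (2021) 090; S. Hashiba and Y. Yamada, JCAP **05** (2021) 022; D. J. H. Chung, N. Sudhir and J. Zhang, arXiv:2611.21271.

[10] G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, Commun. Math. Phys. **397**, 635 (2023).

[11] P. Boonserm and M. Visser, arXiv:0801.0610.

[12] P. Appell, C. R. Acad. Sci. Paris **91**, 211 (1880).

[13] P. Hartman, Amer. J. Math. **83**, 154 (1961); Amer. J. Math. **95** (1973).

[14] V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP **13**, 1207 (1961); M. V. Berry, J. Phys. A **15**, 3693 (1982); P. Dorey and R. Tateo, Nucl. Phys. B **563**, 573 (1999).

[15] C. K. Dumlu and G. V. Dunne, Phys. Rev. Lett. **104**, 250402 (2010).

[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chapter 6.

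[17] J. Garriga, O. Pujolàs and T. Tanaka, Nucl. Phys. B **605**, 192 (2001); A. Flachi and D. J. Toms, arXiv:hep-th/0103077.

[18] Ya. B. Zel'dovich and A. A. Starobinsky, JETP Lett. **26**, 252 (1977).
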